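# A Zero-One Law for Column Subset Selection with the Optimal Number of Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a loss $g:\mathbb R\to\mathbb R_{\ge0}$ and an $n\times n$ matrix $A$, column subset selection seeks a few columns whose span competes with the best rank-$k$ approximation under $\|C\|_g=\sum_{i,j}g(C_{i,j})$. Song, Woodruff and Zhong showed that $O(k\log n)$ columns give a $\mathrm{poly}(k)$ approximation if $g$ is approximately monotone, satisfies an approximate triangle inequality, and has a good regression algorithm. We remove the regression hypothesis and reduce the number of columns to $O(k\log n/\log 2k)$, in polynomial time. This number is optimal for the Huber, Tukey, Cauchy and related losses. For $k=1$ we raise the known $\Omega(\sqrt{\log n})$ lower bound to the tight $\Omega(\log n)$. We also prove that the two remaining hypotheses are necessary for *every* Borel loss: if either fails, then $\Omega(n)$ columns give no finite approximation ratio, already for $k=1$. Finally, when $g(0)=0$, a number of columns independent of $n$ suffices exactly when $g$ is a power of $|x|$ up to constant factors.

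## 1 Introduction

Low rank approximation replaces a matrix $A$ by a rank-$k$ matrix $B$ that is cheaper to store and to apply. For the Frobenius norm, the singular value decomposition gives the best $B$. Data with outliers call for other losses $g$, and lead to the problem
$$\mathrm{OPT}=\inf_{\operatorname{rank}B\le k}\|A-B\|_g .$$
Column subset selection restricts the output to the form $A_SX$, where $A_S$ consists of a few columns of $A$.

Song, Woodruff and Zhong [SWZ19] gave the first guarantee for general losses. Their algorithm selects $O(k\log n)$ columns, under two structural conditions on $g$ and one computational condition. They exhibited one loss that violates each structural condition and has no good column subset. They also showed that the Huber loss needs $\Omega(\sqrt{\log n})$ columns for a constant ratio when $k=1$. Woodruff and Yasuda [WY23] improved the ratio for losses of at least linear growth. Their general theorem still assumes a regression solver, and it uses more columns. This leaves the following question.

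**Question 1.1.** Exactly which losses admit column subset selection? How many columns are needed, and can they be found efficiently without further assumptions?

**Notation.** We write $A_j$ and $A^i$ for the columns and rows of $A$, and $A_S$ and $A^Q$ for the corresponding submatrices. Hidden constants, including exponents, depend only on $g$. Algorithms take rational matrices, and polynomial time refers to the bit length. They access $g$ only by evaluating it. An evaluation, or an arithmetic operation or comparison on its values, counts as one step.

### 1.1 Our Results

#### 1.1.1 A Zero-One Law

We use the two structural properties from [SWZ19].

**Approximate triangle inequality.** For all reals $x_1,\dots,x_t$, we have $g(\sum_i x_i)\le \mathrm{ati}_{g,t}\sum_i g(x_i)$.

**Monotone property.** Whenever $|x|\le|y|$, we have $g(x)\le \mathrm{mon}_g\cdot g(y)$.

Call $g$ *admissible* if these hold with finite constants $\mathrm{ati}_{g,2},\mathrm{mon}_g\ge1$. Put $2^q=2\,\mathrm{ati}_{g,2}\,\mathrm{mon}_g$. Then $g(x)\le 2^qg(y)$ for $|x|\le2|y|$, and iterating gives
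$$g(x)\le(2\lambda)^q g(y)\qquad\text{whenever }\lambda\ge1\text{ and }|x|\le\lambda|y|. \tag{1}$$

**Zero-one law (sufficient conditions).** Admissibility alone yields an efficient algorithm.

**Theorem 1.2.** *Let $g$ be admissible, $A\in\mathbb Q^{n\times n}$, $1\le k<n$, and let $r\ge1$ be an integer. A randomized polynomial time algorithm outputs $S$ with $|S|\le rk$, and $X$, such that with probability at least $0.99$,*
$$\|A-A_SX\|_g\le\big(2k\,(n/k)^{1/r}\big)^{O(1)}\cdot\mathrm{OPT}.$$
*In particular, it achieves ratio $(2k)^{O(1)}$ with $O(k\log n/\log 2k)$ columns.*

Thus $O(k)$ columns suffice when $k\ge n^{\Omega(1)}$. The next theorem gives explicit ratios.

**Theorem 1.3.** *Let $g$ be admissible and $1\le k<n$.*

*(a) For all $A,B\in\mathbb R^{n\times n}$ with $\operatorname{rank}B\le k$ and every integer $r\ge1$, there are $S$ with $|S|\le rk$ and $X$ such that*
$$\|A-A_SX\|_g\le \mathrm{ati}_{g,k+1}\,\mathrm{mon}_g\,(1+2kn^{1/r})\,\|A-B\|_g .$$

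*(b) For rational $A$, a randomized polynomial time algorithm finds $(2k)^{O(1)}\log n$ columns $S$ such that, with probability at least $0.9$,*
$$\inf_X\|A-A_SX\|_g\le(4k+2)\,\mathrm{ati}_{g,k+1}\,\mathrm{mon}_g\cdot\mathrm{OPT}.$$

Table 1 compares the algorithms. There $\mathrm{reg}$ is the approximation factor of the assumed regression solver.

| Result | Loss | Columns | Ratio | Regression solver |
|---|---|---|---|---|
| [SWZ19] | admissible | $O(k\log n)$ | $O(k\log k)\,\mathrm{ati}_{g,2k+1}\mathrm{mon}_g\,\mathrm{reg}$ | assumed |
| [WY23] | admissible, at least linear growth | $O(k\log\log k\log^2n)$ | $\tilde O(\sqrt k)\,\mathrm{ati}_{g,\tilde O(k)}\,\mathrm{reg}$ | assumed |
| [WY23] | Huber | $O(k\log\log k\log n)$ | $O(k)$ | convex programming |
| Theorem 1.2 | admissible | $O(k\log n/\log2k)$ | $(2k)^{O(1)}$ | not needed |
| Theorem 1.3(b) | admissible | $(2k)^{O(1)}\log n$ | $O(k)\,\mathrm{ati}_{g,k+1}\mathrm{mon}_g$ | not needed |

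*Table 1: Column subset selection for general losses.*

We do not optimize the ratio or the running time. The exponent in Theorem 1.2 is larger than in [SWZ19, WY23]. We do not know whether the ratio of Theorem 1.3(a) can be reached in polynomial time with $O(rk)$ columns.

**Zero-one law (necessary conditions).** Every other Borel loss fails.

**Theorem 1.4.** *Let $g:\mathbb R\to\mathbb R_{\ge0}$ be Borel measurable and not admissible. There is $c>0$ such that, for every $n\ge1/c$ and every $\alpha>0$, some $A,B\in\mathbb R^{n\times n}$ with $\operatorname{rank}B\le1$ satisfy*
$$\|A-A_SX\|_g>\alpha\|A-B\|_g\qquad\text{for all }|S|\le cn\text{ and all }X.$$

So for each Borel loss, either $O(k\log n/\log2k)$ columns give ratio $(2k)^{O(1)}$, or linearly many columns give no ratio at all. Some regularity assumption on $g$ is needed (Remark D.3).

#### 1.1.2 Lower Bound on the Number of Columns

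Say that an admissible $g$ has *Huber type* if $g(x)=\Theta(x^2)$ for $|x|\le1$, and $g(x)/x=\Omega(g(y)/y)$ for $1\le x\le y$. The Huber, $\ell_1$–$\ell_2$, Fair, Geman–McClure, Tukey and Cauchy losses all have this type.

**Theorem 1.5.** *Let $g$ have Huber type, $1\le k<n$ and $\alpha\ge2$. There is $A\in\mathbb Q^{n\times n}$ such that every $S$ with $\inf_X\|A-A_SX\|_g\le\alpha\,\mathrm{OPT}$ satisfies*
$$|S|=\Omega\Big(k+\frac{k\log(n/k)}{\log\alpha}\Big).$$

Theorem 1.2 matches this bound for all $\alpha\ge(2k)^{C}$, where $C$ depends only on $g$. For $k=1$ and a sufficiently large constant ratio, the right number of columns is therefore $\Theta(\log n)$.

Some dependence on $n$ is unavoidable for every loss that is not essentially scale-invariant.

**Theorem 1.6.** *Let $g\not\equiv0$ be admissible with $g(0)=0$. If $g(x)=\Theta(|x|^p)$ on $x\neq0$ for some $p\ge0$, then $k$ columns always give ratio $(2k)^{O(1)}$. Otherwise, for every $s$ and $\alpha$, there is a square matrix on which no $s$ columns give ratio $\alpha$ for $k=1$.*

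The first assertion is essentially due to [CGK+17]; the second is new.

### 1.2 Overview of our Approach and Related Work

**Fewer columns.** The algorithms of [CGK+17, SWZ19, MW21, WY23] repeatedly sample columns and discard a constant fraction of the others, namely those that the sample fits well. A sample of $N=\Theta(\beta k)$ columns fits all but a $1/\beta$ fraction. This reduces the number of rounds, but the sample is too large to keep. We compress it to $k$ columns at a loss of $\mathrm{poly}(N)$, independent of $n$. For $\ell_1$, column counts independent of $n$ were already obtained in [MW21]. Theorem 1.6 shows that such counts cannot extend to general losses. Theorem 1.3 groups columns by cost, as in [WY23].

**No regression oracle.** Compression and regression are both easy if we know a bound on the error in each row. Barycentric spanners [AK08] solve regression, and maximum-volume cross approximation [GT11] solves compression. We construct a polynomial-size list of bound vectors that always contains a good one. To do so, we peel the rows into layers, as in [AHY08, CWW19], and guess a budget for each dyadic group of layers, as in ordered optimization [CS19].

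**Necessity.** A multiple of the identity matrix forces the triangle inequality. Monotonicity is harder, because a sublevel set of $g$ might resemble a fractal subgroup of $\mathbb R$. We show that good column subsets force a sublevel set to contain a long product of sets, each of which spans an interval with few coefficients. A sum-product argument then produces an interval. Its elimination step comes from Edgar and Miller's theorem on Borel subrings [EM03]. We replace their use of automatic continuity by a stability estimate in the style of Hyers [Hye41].

**Lower bounds.** As in [SWZ19], we use groups of columns that carry both small and large noise. Giving the noise of different groups disjoint supports avoids the exponential loss that random signs cause there.

## 2 Algorithm for General Loss Low Rank Approximation

The algorithm uses two deterministic subroutines, constructed in Appendix C.

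**Lemma 2.1.** *Let $g$ be admissible and $M\in\mathbb Q^{n\times N}$. The following run in polynomial time.*

1. *For $M=[F,a]$, $\mathrm{Regress}(F,a)$ returns $x$ with $\|a-Fx\|_g\le(2N)^{O(1)}\inf_{x'}\|a-Fx'\|_g$.*
2. *$\mathrm{Select}(M,k)$ returns $S$ with $|S|\le k$, and $X$, such that $\|M-M_SX\|_g\le(2N)^{O(1)}\inf_{\operatorname{rank}B\le k}\|M-B\|_g$.*

Part 1 shows that the regression hypothesis of [SWZ19] holds automatically, with a factor polynomial in the number of variables.

**Algorithm 1.**

1. Set $\beta=\lceil(n/k)^{1/r}\rceil$, $N=5\beta k$, $T=[n]$ and $S=\emptyset$.
2. While $|T|>N$, perform the following round.
   - Run $\lceil\log_2(100r)\rceil$ independent trials. A trial draws a list $H$ of $N$ independent uniform elements of $T$ and obtains columns $S_H$ from $\mathrm{Select}(A_H,k)$. It fits each $A_j$, $j\in T$, by $\mathrm{Regress}(A_{S_H},A_j)$.
   - Let $R_H$ consist of the $|T|-\lfloor|T|/\beta\rfloor$ columns with the cheapest fits. The *cost* of the trial is the total cost of these fits.
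   - For the cheapest trial, add $S_H$ to $S$, store the fits of $R_H$ in $X$, and remove $R_H$ from $T$.
3. Run $\mathrm{Select}(A_T,k)$. Add its columns to $S$ and its fits to $X$, and return $(S,X)$.

After $i$ rounds, $|T|\le n/\beta^i\le k\beta^{r-i}$. Hence there are at most $r-1$ rounds and $|S|\le rk$. The running time is polynomial. The proofs omitted from this section are in Appendix A.

### 2.1 Properties of Column Sampling

**Fact 2.2** (see [AK08]). *Every finite family of real vectors has a linearly independent subfamily that expresses each member with coefficients in $[-1,1]$. For rational vectors, one with coefficients in $[-2,2]$ can be found in polynomial time.*

For the first statement, take a basis of the span with maximum absolute determinant and apply Cramer's rule. For the second, exchange one vector at a time while this more than doubles the absolute determinant. We call the result a *$2$-spanner*.

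Fix $B$ of rank at most $k$ and a partition of $[n]$ into classes. A list $H$ *covers* $j$ if $B_j$ is a combination, with coefficients in $[-1,1]$, of at most $k$ columns $B_i$ whose indices lie in $H$ and in the class of $j$.

**Lemma 2.3.** *Suppose there are $t$ classes. Let $j$ and the $N$ members of $H$ be independent draws from any one distribution on $[n]$. Then $H$ fails to cover $j$ with probability at most $tk/(N+1)$.*

### 2.2 Correctness of the Algorithm

Put $\Delta=A-B$ and $c_j=\|\Delta_j\|_g$. Relabel the columns so that $c_1\ge\dots\ge c_n$.

**Lemma 2.4.** *If $|T|=m>N$, then with probability at least $1/2$ a trial has cost at most $N^{O(1)}\,m\,c_{\lceil m/(10N)\rceil}$.*

Since $m$ decreases geometrically, these bounds sum to $N^{O(1)}\|\Delta\|_g$, which gives Theorem 1.2.

## References

[AHY08] P. K. Agarwal, S. Har-Peled, H. Yu. Robust shape fitting via peeling and grating coresets. *Discrete Comput. Geom.*, 2008.

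[AK08] B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.*, 2008.

[BS76] J. T. Baldwin, J. Saxl. Logical stability in group theory. *J. Austral. Math. Soc.*, 1976.

[CGK+17] F. Chierichetti, S. Gollapudi, R. Kumar, S. Lattanzi, R. Panigrahy, D. P. Woodruff. Algorithms for $\ell_p$ low rank approximation. *ICML*, 2017.

[CS19] D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. *STOC*, 2019.

[CWW19] K. L. Clarkson, R. Wang, D. P. Woodruff. Dimensionality reduction for Tukey regression. *ICML*, 2019.

[EM03] G. A. Edgar, C. Miller. Borel subrings of the reals. *Proc. Amer. Math. Soc.* 131, 2003.

[GT11] S. A. Goreinov, E. E. Tyrtyshnikov. Quasioptimality of skeleton approximation of a matrix in the Chebyshev norm. *Doklady Math.*, 2011.

[Hye41] D. H. Hyers. On the stability of the linear functional equation. *Proc. Nat. Acad. Sci.*, 1941.

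[Kec95] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[MW21] A. V. Mahankali, D. P. Woodruff. Optimal $\ell_1$ column subset selection and a fast PTAS for low rank approximation. *SODA*, 2021.

[SWZ19] Z. Song, D. P. Woodruff, P. Zhong. Towards a zero-one law for column subset selection. *NeurIPS*, 2019. arXiv:1811.01442.

[Tao18] T. Tao. An inverse theorem for an inequality of Kneser. *Trudy Mat. Inst. Steklova* 303, 2018.

[WY23] D. P. Woodruff, T. Yasuda. New subset selection algorithms for low rank approximation: offline and online. *STOC*, 2023. arXiv:2304.09217.

## A Missing Proofs in Section 2

### A.1 Proof of Lemma 2.3

Fix the $N+1$ draws and apply Fact 2.2 within each class. This marks at most $tk$ positions, and every unmarked position is covered by the others. The draws are exchangeable, so each position is uncovered with probability at most $tk/(N+1)$. ∎

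### A.2 Proof of Lemma 2.4

Use a single class. Put $h=\lceil m/(10N)\rceil$, and call $j$ *heavy* if $j<h$. There are fewer than $m/(10N)$ heavy columns, so $H$ avoids them with probability at least $9/10$. By Lemma 2.3 and Markov's inequality, with probability at least $3/4$, at most $4km/N=4m/(5\beta)$ columns of $T$ are uncovered.

Both events hold with probability at least $1/2$; assume that they do. Then at most $\lfloor m/\beta\rfloor$ columns of $T$ are heavy or uncovered.

Let $E=A_H-A_{S_H}Y$ be the residual returned by Select. By Lemma 2.1, $\|E\|_g\le N^{O(1)}\|\Delta_H\|_g\le N^{O(1)}c_h$. Suppose that $j\in T$ is covered and not heavy. Write $B_j=B_Hx$, where $x$ has at most $k$ nonzero entries, all in $[-1,1]$. Then
$$A_j-A_{S_H}Yx=Ex+\Delta_j-\Delta_Hx .$$
Each entry on the right is at most $2k+1$ times the largest absolute value in the corresponding row of $[E,\Delta_j,\Delta_H]$. By (1), this vector costs at most
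$$(4k+2)^q\big(\|E\|_g+c_j+\|\Delta_H\|_g\big)\le N^{O(1)}c_h.$$
So Regress fits $A_j$ at cost $N^{O(1)}c_h$. At least $|R_H|$ columns satisfy this bound, and hence every column of $R_H$ does. ∎

### A.3 Proof of Theorem 1.2

With probability at least $0.99$, every round contains a trial that satisfies Lemma 2.4. Let $m_i$ be the size of $T$ in round $i$, and put $f(t)=c_{\lceil t/(10N)\rceil}$. The function $f$ is nonincreasing, and the intervals $(m_i/2,m_i]$ are disjoint because $\beta\ge2$. Therefore
$$\sum_i m_if(m_i)\le2\int_0^n f(t)\,dt\le20N\|\Delta\|_g .$$
Step 3 costs at most $N^{O(1)}\|\Delta\|_g$. The total is $N^{O(1)}\|A-B\|_g$, and $N\le10k(n/k)^{1/r}$.

The algorithm does not depend on $B$. Letting $\|A-B\|_g$ decrease to $\mathrm{OPT}$ gives a decreasing sequence of events of probability at least $0.99$, so the bound also holds with $\mathrm{OPT}$. For the last assertion, take $r=\lceil\log(n/k)/\log2k\rceil$. ∎

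### A.4 Proof of Theorem 1.3

Put $\tilde c_j=\max(c_j,\|\Delta\|_g/n)$, so that $\sum_j\tilde c_j\le2\|\Delta\|_g$. These numbers lie within a factor $n$ of each other. Split $[n]$ into $r$ classes, in each of which $\tilde c_j$ varies by a factor of at most $n^{1/r}$.

If $S$ covers $j$, with $B_j=B_Sx$, then
$$\|A_j-A_Sx\|_g=\|\Delta_j-\Delta_Sx\|_g\le\mathrm{ati}_{g,k+1}\,\mathrm{mon}_g\,\big(c_j+kn^{1/r}\tilde c_j\big). \tag{2}$$
(If $x$ has fewer than $k$ nonzero entries, pad the sum with terms $0\cdot\Delta_j$.)

(a) By Fact 2.2, at most $k$ columns from each class cover every column. Sum (2) over $j$.

(b) Take $r=\lceil\log_2n\rceil$ and run Theorem 1.2. With probability at least $0.99$, it produces column costs $\hat c_j$ with $\sum_j\hat c_j\le\kappa\,\mathrm{OPT}$, for a known $\kappa=(2k)^{O(1)}$. Stop if all $\hat c_j$ vanish. Otherwise add $\lceil100\kappa rk\rceil$ columns, drawn independently with probabilities proportional to $\hat c_j$.

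By Lemma 2.3 and Markov's inequality, with probability at least $0.99$ the uncovered columns have total $\hat c$-cost at most $\mathrm{OPT}$. Keep their old fits, and use (2) for the covered columns. The total is at most $(4k+2)\,\mathrm{ati}_{g,k+1}\mathrm{mon}_g\|\Delta\|_g$. Pass to $\mathrm{OPT}$ as in A.3. ∎

## B Necessity of the Two Properties

For $1\le s<n$, let $P(n,s)$ be the following statement. There is $\alpha$ such that, for all $A,B\in\mathbb R^{n\times n}$ with $\operatorname{rank}B\le1$, some $S$ with $|S|\le s$ and some $X$ satisfy $\|A-A_SX\|_g\le\alpha\|A-B\|_g$.

**Proposition B.1.** *If $g$ is Borel, $P(n_0,s_0)$ and $P(n,s)$ hold, and $n\ge s_0(s+2)$, then $g$ is admissible.*

This implies Theorem 1.4. If no $P(n_0,s_0)$ holds, take $c=1/2$. Otherwise fix one that holds and take $c=1/(3s_0)$. For $n\ge1/c$ and $s=\lfloor cn\rfloor$ we have $s_0(s+2)\le n$, so $P(n,s)$ must fail.

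We use three standard facts.

- Analytic sets (projections of Borel sets) and their complements are Lebesgue measurable [Kec95].
- A Borel set $Y\subseteq\mathbb R^a\times\mathbb R^b$ has a Lebesgue measurable selection: a map $\sigma$ on its projection to $\mathbb R^a$ with $(z,\sigma(z))\in Y$. This is the Jankov–von Neumann theorem [Kec95].
- Nonempty compact sets $U,V\subseteq\mathbb R/\mathbb Z$ satisfy $\mu(U+V)\ge\min(1,\mu(U)+\mu(V))$. This is Raikov's inequality; see [Tao18].

Assume the hypotheses of Proposition B.1 and put $m=s+1$. There is $C\ge1$ with the following property.

**(T)** Let $A,B$ have either $s_0+1$ columns and at most $n_0$ rows, or $m$ columns and at most $n$ rows. If $\operatorname{rank}B\le1$, then some vector $x$ with a coordinate equal to $1$ satisfies
$$\max_i g((Ax)_i)\le C\max_{i,j}g((A-B)_{i,j}).$$

To see this, duplicate rows and columns to make the matrices square, and apply $P$. Some original column has no selected copy, and its residual has the form $Ax$. We may take $C$ to be the larger of the two values $\alpha n^2$ and $\alpha_0n_0^2$, or $1$ if that is larger.

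### B.1 The Approximate Triangle Inequality

Apply (T) to the matrices $A=(a-b)I$ and $B=-b\mathbf 1\mathbf 1^\top$ of order $s_0+1$. It gives $g(a-b)\le C\max(g(a),g(b))$. It follows that
$$g(0)\le Cg(a),\qquad g(-a)\le C^2g(a),\qquad g(a+b)\le C^3\max(g(a),g(b)).$$
This proves the approximate triangle inequality.

Replacing $g$ by $\max(g(x),g(-x))$ changes it by a constant factor. After enlarging $C$, we may assume that $g$ is even, that (T) holds, and that $g(a\pm b)\le C\max(g(a),g(b))$.

### B.2 Products inside a Sublevel Set

Fix $y\ne0$. For integers $l\ge1$, put
$$E_l=\{x:\ g(xy)\le C^lg(y)\}.$$
These sets are Borel, symmetric and increasing in $l$. They contain $0$ and $1$, and $E_l+E_l\subseteq E_{l+1}$. Applying (T) to $yA$ and $yB$ shows that if all entries of $A-B$ lie in $E_l$, then all entries of $Ax$ lie in $E_{l+1}$.

To prove monotonicity, it suffices to show that $[-1,1]\subseteq E_l$ for some $l$ depending only on $m$ and $s_0$.

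For a finite set $F$, let $M_l(F)=\{u:uF\subseteq E_l\}$. Say that $F$ *controls $f$ at level $l$* if $fM_l(F)\subseteq E_{l+1}$. Enlarging $F$ preserves control. The next claim is an approximate form of the Baldwin–Saxl intersection condition [BS76].

**Claim B.2.** *For each $l$, at most $s_0$ members of any finite list of reals are not controlled at level $l$ by the rest of the list.*

*Proof.* Suppose that $f_1,\dots,f_{s_0+1}$ are such members. Choose $u_j$ with $u_jf_i\in E_l$ for $i\ne j$ and $u_jf_j\notin E_{l+1}$. Take $A=-\operatorname{diag}(u_jf_j)$ and $B=-uf^\top$. All entries of $A-B$ lie in $E_l$. But $x_j=1$ implies $(Ax)_j=-u_jf_j\notin E_{l+1}$, contradicting (T). ∎

**Claim B.3.** *Let $F\subseteq E_l$ be finite and nonempty, and let $M=M_{l+1+|F|}(F)$. For every $v\in\mathbb R^m$, some $j$ satisfies $v_j\in M+\sum_{i\ne j}v_iM$.*

*Proof.* Put $e=\max(0,|F|-s_0)$. By Claim B.2 we can delete $e$ elements one at a time, so that the $i$-th deleted element is controlled at level $l+1+e-i$ by those remaining. The final set $F'$ has at most $s_0$ elements. Restoring the deleted elements in reverse order shows that $M_{l+1}(F')\subseteq M_{l+1+e}(F)\subseteq M$.

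For each $f\in F'$, give $A$ the rows of $fI_m$ and the row $fv^\top$. There are at most $s_0(m+1)\le n$ rows. Let $B$ keep the rows $fv^\top$ and be zero elsewhere. By (T), some $x$ with $x_j=1$ has all its coordinates, as well as $\langle v,x\rangle$, in $M_{l+1}(F')$. Now $v_j=\langle v,x\rangle-\sum_{i\neq j}x_iv_i$, and $M$ is symmetric. ∎

Call a compact set $G\ni1$ *rich* if the points $(w,v_2,\dots,v_m)\in[1,2]^m$ with
$$w\in G+v_2G+\dots+v_mG \tag{3}$$
have measure at least $1/(5m)$.

**Claim B.4.** *Let $F\subseteq E_l$ be finite and nonempty, and let $h\ge1$. There are a rich set $G$ and a set $F^+$ such that $F\subseteq F^+\subseteq E_{l+1+|F|}$, $|F^+|\le|F|+2s_0m^2|F|^2$, and*
$$G\cdot M_h(F^+)\subseteq M_{h+1}(F).$$

*Proof.* Let $M$ be as in Claim B.3, and let $Z$ be the set of points $z=(w,v_2,\dots,v_m)\in[1,2]^m$ satisfying (3) with $M$ in place of $G$. The set $Z$ is analytic. By Claim B.3, $m$ coordinate permutations of $Z$ cover the cube, so $Z$ has measure at least $1/m$.

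Choose a measurable map $\sigma:Z\to M^m$ with $w=\sigma_1(z)+\sum_{i\ge2}v_i\sigma_i(z)$. By Lusin's theorem, $\sigma$ is continuous on a compact set $Z'\subseteq Z$ of measure at least $1/(2m)$.

Let $t=2s_0m|F|$. Draw $z_0,\dots,z_t$ independently and uniformly from $Z'$, and put
$$F^+=F\cup\{f\sigma_i(z_a):f\in F,\ i\in[m],\ 1\le a\le t\}.$$
This set satisfies the stated bounds. Failure of control is an analytic condition, so the events below are measurable.

Fix $f$ and $i$. By Claim B.2 and exchangeability, $F^+$ fails to control $f\sigma_i(z_0)$ at level $h$ with probability at most $s_0/(t+1)$. Hence it controls all $m|F|$ of these numbers with probability at least $1/2$. Fix $z_1,\dots,z_t$ for which this holds on a set of $z_0$ of measure at least $1/(4m)$. Take a compact subset $Z''$ of that set with measure at least $1/(5m)$.

Then $G=\{1\}\cup\bigcup_i\sigma_i(Z'')$ is rich. If $u\in M_h(F^+)$, $x\in G$ and $f\in F$, then $fxu\in E_{h+1}$. This follows from control when $x\in\sigma_i(Z'')$, and from $F\subseteq F^+$ when $x=1$. ∎

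Put $R=10m(2m)^{m-1}$. Starting from $F_0=\{1\}$, we apply Claim B.4 $R$ times, with $F_t=F_{t-1}^+$. Its bounds on size and level do not involve $h$. So we know in advance an integer $\Lambda=\Lambda(m,s_0)$ for which $F_R\subseteq E_\Lambda$.

In step $t$ use $h=\Lambda+R-t$, and call the resulting rich set $G_t$. Since $1\in M_\Lambda(F_R)$, composing the inclusions gives
$$G_1G_2\cdots G_R\subseteq M_{\Lambda+R}(\{1\})=E_{\Lambda+R}. \tag{4}$$

### B.3 From Products to an Interval

Write $\Sigma_K(U)$ for the set of sums of at most $K$ elements of $U\cup(-U)$. Given $v\in[1,2]^m$ and $I\subseteq[m]$, say that $H$ *spans with $I$* if $H$ is bounded, $1\in H$, and $[-1,1]\subseteq\sum_{i\in I}v_iH$.

**Lemma B.5.** *If $H$ and $H'$ span with $I$ and $|I|\ge2$, then $\Sigma_{66m}(HH')$ spans with $I\setminus\{i_0\}$ for some $i_0\in I$.*

*Proof.* Choose $\psi:[-1,1]\to H^I$ with $\langle v,\psi(w)\rangle=w$, where inner products are over $I$. Put
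$$\eta=\sup_{w,w'}\big\|\psi(w)+\psi(w')-2\psi\big(\tfrac{w+w'}2\big)\big\|_\infty<\infty .$$

*Approximation to within $2m\eta$.* Let $\ell$ be the affine map that agrees with $\psi$ at $\pm1$, and let $\phi=\psi-\ell$. Every $w\in[-1,1]$ is the midpoint of an endpoint and some $w'\in[-1,1]$. Thus $2\|\phi(w)\|_\infty\le\|\phi(w')\|_\infty+\eta$. Taking suprema gives $\|\phi(w)\|_\infty\le\eta$ for all $w$.

Since $\langle v,\psi(1)-\psi(-1)\rangle=2$, some coordinate of $\ell$ ranges over an interval of length at least $1/m$. Every point of that interval is within $\eta$ of $H$. So every point of $[-1/m,1/m]$ is within $2\eta$ of $H-H$, and every point of $[-1,1]$ is within $2m\eta$ of $\Sigma_{2m}(H)$.

*Exact representation at scale $\eta$.* By the definition of $\eta$, there are $b\in\Sigma_4(H)^I$ and $i_0\in I$ with $\langle v,b\rangle=0$ and $|b_{i_0}|\ge\eta/2$. Given $w\in[-1,1]$, write $w=\langle v,a\rangle$ with $a\in (H')^I$. Then
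$$b_{i_0}w=\sum_{i\in I\setminus\{i_0\}}v_i\,(b_{i_0}a_i-a_{i_0}b_i).$$
Consequently $[-\eta/2,\eta/2]\subseteq\sum_{i\in I\setminus\{i_0\}}v_i\,\Sigma_8(HH')$.

Finally, fix $i_1\in I\setminus\{i_0\}$ and let $w\in[-1,1]$. The first part, applied to $w/v_{i_1}$, gives $h\in\Sigma_{2m}(H)$ with $|w-v_{i_1}h|\le4m\eta$. This difference is $8m$ times a point of $[-\eta/2,\eta/2]$. Since $H\subseteq HH'$, all the coefficients needed for $w$ lie in $\Sigma_{64m+2m}(HH')$. ∎

*Proof of Proposition B.1.* Put $v_1=1$ and choose $v_2,\dots,v_m$ uniformly from $[1,2]$. Since $G_t$ is rich, the compact set $W_t=[1,2]\cap\sum_iv_iG_t$ has expected measure at least $1/(5m)$. It therefore has measure at least $1/(10m)$ with probability at least $1/(10m)$. Fix $v$ for which this happens for at least $R/(10m)=(2m)^{m-1}$ indices $t$.

For each such $t$, Raikov's inequality shows that the $10m$-fold sum of $W_t$ has full measure modulo $1$. Being compact, it is all of $\mathbb R/\mathbb Z$. Thus every point of $[-1,1]$ is a sum of $10m$ elements of $W_t$ and an integer of absolute value at most $20m+1$. As $v_1=1\in G_t$, the set $\Sigma_{30m+1}(G_t)$ spans with $[m]$.

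Pair up these $(2m)^{m-1}$ sets and apply Lemma B.5 to each pair. At least $(2m)^{m-2}$ of the resulting sets drop the same index. Repeat with these. After $m-1$ repetitions, we have a set $H$ that spans with a single index, so $[-\frac12,\frac12]\subseteq H$.

Each $G_t$ contains $1$ and occurs at most once in the products formed. Hence $[-1,1]\subseteq\Sigma_K(G_1\cdots G_R)$ for some $K=K(m)$. By (4), $[-1,1]\subseteq E_{\Lambda+R+K}$. The level does not depend on $y$, so $g$ has the monotone property. ∎

## C Regression and Selection Solvers

We prove both parts of Lemma 2.1 together. In part 1, a *solution* is a vector $x$, with residual $a-Fx$, and a *comparison error* is any such residual. In part 2, a solution is a pair $(S,X)$ with $|S|\le k$, with residual $M-M_SX$. A comparison error is then any $M-B$ with $\operatorname{rank}B\le k$. In both cases, a residual is a comparison error and has the form $MY$.

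Compute an integer $b$, polynomial in the input length, such that every nonzero quotient of two minors of $M$ has absolute value in $[2^{-b},2^b]$. The empty minor counts as $1$. A residual is *basic* if its nonzero entries have absolute values in this range. For $\theta\in\mathbb R^n_{\ge0}$, write $|E|\le\theta$ if every entry in row $i$ of $E$ has absolute value at most $\theta_i$.

### C.1 Known Row Bounds

**Lemma C.1.** *If a comparison error $\Delta$ satisfies $|\Delta|\le\theta$, then some solution has a basic residual $E$ with $|E|\le2N^2\theta$. Moreover, a polynomial time procedure outputs a solution for every rational $\theta\ge0$, and outputs one with this property whenever such a $\Delta$ exists.*

*Proof.* First suppose that $\theta>0$.

*Regression.* Let $Q$ index a $2$-spanner of the rows $F^i/\theta_i$. Choose columns $J$ for which $F^Q_J$ is square and nonsingular, and solve $F^Qx=a^Q$ with $x$ supported on $J$. By the Schur complement formula, each residual entry is, up to sign, zero or a quotient of minors of $M$.

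Let $\Delta=a-Fx^*$. Then $|F^i(x-x^*)|\le\theta_i$ for $i\in Q$. The spanner property gives $|F^i(x-x^*)|\le2(N-1)\theta_i$ for all $i$. Hence $|a-Fx|\le(2N-1)\theta$.

*Selection.* If $\operatorname{rank}M\le k$, return a column basis. Otherwise put $W=\operatorname{diag}(\theta)^{-1}M$ and start from a nonsingular $k\times k$ submatrix $W^Q_S$. Exchange at most one row and at most one column whenever this more than doubles the absolute determinant. For rational $\theta$, this stops after polynomially many exchanges. Return $S$ and $X=(M^Q_S)^{-1}M^Q$.

The residual $E$ vanishes on the rows $Q$ and the columns $S$. For $i\notin Q$ and $j\notin S$, let $\hat W=W^{Q\cup\{i\}}_{S\cup\{j\}}$. Then
$$|E_{i,j}|=\frac{|\det M^{Q\cup\{i\}}_{S\cup\{j\}}|}{|\det M^Q_S|}=\theta_i\frac{|\det\hat W|}{|\det W^Q_S|},$$
so $E$ is basic. Suppose that $E_{i,j}\ne0$. The cofactor formula and the stopping rule bound every entry of $\hat W^{-1}$ by $2\theta_i/|E_{i,j}|$ in absolute value.

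By hypothesis, $\hat W=\hat B+\hat\Delta$, where $\hat B$ is singular and $\hat\Delta$ has entries in $[-1,1]$. A nonzero $z\in\ker\hat B$ satisfies $z=\hat W^{-1}\hat\Delta z$. Taking maximum norms gives $|E_{i,j}|\le2(k+1)^2\theta_i\le2N^2\theta_i$.

For general $\theta\ge0$, replace its zero entries by $2^{-b}/(4N^2)$. In these rows, the resulting basic residual is smaller than $2^{-b}$ in absolute value, and so it is zero. ∎

### C.2 Guessing the Row Bounds

**Lemma C.2.** *In polynomial time one can compute a list $\Theta\subseteq\mathbb Q^n_{\ge0}$ such that, for every basic residual $E$, some $\theta\in\Theta$ satisfies*
$$|E|\le\theta\qquad\text{and}\qquad\|\theta\|_g\le8N(8N)^q\|E\|_g .$$

*Proof.* Partition the rows of $M$ into layers $Q_1,Q_2,\dots$. Each layer is a $2$-spanner of the rows not yet used, padded with further unused rows to size $N$. The last layer may be smaller. Let $P_h=\bigcup_{2^h\le l<2^{h+1}}Q_l$. The nonempty groups are $P_0,\dots,P_{L-1}$, with $L\le1+\log_2n$. Put $\Gamma=\{0\}\cup\{2^i: i\in\mathbb Z,\ |i|\le b\}$.

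Let $y_l$ be an entry of $E$ of largest absolute value in the rows $Q_l$. Since $E=MY$, every entry in layer $l$ or a later layer has absolute value at most $2N|y_l|$.

Let $t_h$ be the least element of $\Gamma$ that bounds the absolute values of the entries of $E$ in the rows $P_h$. As $E$ is basic, $t_h\le4N|y_l|$ for all $l\le2^h$. Apply (1), and average over the at least $2^{h-1}$ integers $l\in(2^{h-1},2^h]$. Using $|P_h|\le2^hN$, we obtain
$$\tau:=\sum_h|P_h|\,g(t_h)\le2N(8N)^q\sum_lg(y_l)\le2N(8N)^q\|E\|_g .$$

We now describe the list. Enumerate

- all numbers $U=j|P_h|g(t)$ with $j\in[L]$, $0\le h<L$ and $t\in\Gamma$; and
- all $e\in\mathbb Z_{\ge0}^L$ with $\sum_he_h\le2L$, of which there are $\binom{3L}{L}\le8n^3$.

For each pair $(U,e)$, set $\theta$ on $P_h$ equal to the largest $t\in\Gamma$ with $|P_h|g(t)\le e_hU/L$. Discard the pair if some $h$ has no such $t$.

Some enumerated $U$ satisfies $\tau\le U\le2\tau$, namely a suitable multiple of the largest summand of $\tau$. For this $U$, take $e_h=\lceil L|P_h|g(t_h)/U\rceil$, or $e=0$ if $U=0$. Then $\sum_he_h\le2L$. The resulting $\theta$ is at least $t_h$ on $P_h$, and $\|\theta\|_g\le2U\le4\tau$. ∎

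*Proof of Lemma 2.1.* Run the procedure of Lemma C.1 for every $\theta\in\Theta$, and return the cheapest solution.

Let $\Delta$ be any comparison error. Apply the existence part of Lemma C.1 to its row maxima. By (1), this gives a basic residual $E$ with $\|E\|_g\le N(4N^2)^q\|\Delta\|_g$. Let $\theta\in\Theta$ be given by Lemma C.2 for $E$. Since $E$ is itself a comparison error, the procedure run on $\theta$ returns a solution of cost at most
$$N(4N^2)^q\|\theta\|_g\le8N^3(8N)^q(4N^2)^{2q}\|\Delta\|_g .\qquad∎$$

## D Hardness

In this appendix, $g\not\equiv0$ is admissible and $g(0)=0$. Replacing $g(x)$ by $\sup_{|y|\le|x|}g(y)$ and rescaling changes $g$ only by constant factors. We therefore assume that $g$ is even and nondecreasing on $[0,\infty)$, with $g(1)=1$. By (1), $g(x)>0$ for $x\ne0$.

**Lemma D.1.** *Let $v_1,\dots,v_L\ge2$. Let $\delta_1,\dots,\delta_L$ be vectors with $c_l=\|\delta_l\|_g>0$, and put $W=\max_lc_l$. Suppose that a vector $u$ has $\|u\|_g\ge KW$, and that*
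$$\big\|5^{-|i-l|}(v_l/v_i)\,\delta_i\big\|_g\ge Kc_l\qquad\text{for all }i\ne l. \tag{5}$$
*For every $k$, there is a matrix $A$ with $k(\dim u+\sum_l\dim\delta_l)$ rows and $k\sum_l\lceil W/c_l\rceil$ columns such that, for all $S$ and $X$,*
$$\mathrm{OPT}\le2kLW,\qquad\|A-A_SX\|_g\ge(kL-|S|)KW .$$
*Both bounds remain true after padding $A$ with zero rows and columns.*

*Proof.* Let $a_l$ have top part $v_lu$. Below it, place $\delta_l$ in rows reserved for $l$, and zeros in the rows reserved for other indices. Form a block from $\lceil W/c_l\rceil$ copies of each $a_l$. Let $A$ be block diagonal with $k$ such blocks. Keeping only the top parts gives a matrix of rank at most $k$ and error at most $2kLW$.

For at least $kL-|S|$ pairs of a block and an index $l$, no copy of $a_l$ in that block is selected. On the rows of the block, each such copy has a residual of the form $a_l-\sum_{i\ne l}x_ia_i$.

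If $|x_i|\ge5^{-|i-l|}v_l/v_i$ for some $i$, then the rows reserved for $i$ cost at least $Kc_l$, by (5). Otherwise $|\sum_{i\ne l}x_iv_i|\le v_l/2$, and the top rows cost at least $\|u\|_g\ge Kc_l$. So the copies of $a_l$ in this block together cost at least $KW$. ∎

In particular, every $S$ with $|S|\le kL/2$ has ratio at least $K/4$.

### D.1 Losses of Huber Type

*Proof of Theorem 1.5.* Let $\gamma\ge25$ be an integer, and put $z=\gamma^{3L}$. Let $\delta$ have one entry $z$ and $\lceil g(z)z^2\rceil$ entries $1/z$. Then $\|\delta\|_g=\Theta(g(z))$. The small entries and the large entry give, respectively,
$$\|t\delta\|_g=\Omega(t^2)\|\delta\|_g\quad(1\le t\le z),\qquad\|t\delta\|_g=\Omega(t)\|\delta\|_g\quad(1/z\le t\le1).$$

Let $v_l=\gamma^{2l}$, and let $\delta_l$ be the concatenation of $\gamma^{3l}$ copies of $\delta$. We check (5) for $h=|i-l|\ge1$.

- If $i<l$, the multiplier is $(\gamma^2/5)^h\in[1,z]$. The left side of (5) is $\Omega((\gamma/25)^h)\,c_l$.
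- If $i>l$, the multiplier is $(5\gamma^2)^{-h}\in[1/z,1]$. The left side is $\Omega((\gamma/5)^h)\,c_l$.

So (5) holds with some $K=\Theta(\gamma)$. Let $u$ consist of $\lceil KW\rceil$ ones. Since $g(z)=O(z)$, both dimensions in Lemma D.1 are at most $k\gamma^{C'L}$ for a constant $C'$.

Choose $\gamma=\Theta(\alpha)$ large enough that the ratio exceeds $\alpha$, also for the original loss. Put $L=\lfloor\log(n/k)/(C'\log\gamma)\rfloor$. If $L\ge2$, then more than $kL/2$ columns are needed, which is the claimed bound. If $L<2$, the claimed bound is $\Omega(k)$, and it follows from $I_k$ padded with zeros. ∎

**Remark D.2.** The exponent $1/r$ in Theorem 1.3(a) is exact. Take $g(x)=\mathbf 1_{x\ne0}+|x|$, $L=r+1$, an integer $\gamma\ge2$, and $v_l=(5\gamma^2)^l$. Let $\delta_l$ consist of $\gamma^{l-1}$ ones, and let $u$ be one sufficiently large entry. Then (5) holds with $K=\gamma/2$, and both dimensions are at most $3k\gamma^r$. For $n\ge3k2^r$, any $rk$ columns therefore have ratio $\Omega((n/k)^{1/r}/r)$ on this instance.

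### D.2 Losses That Are Not Powers

*Proof of Theorem 1.6.* For the first assertion, we may replace $g$ by $|x|^p$ for $x\ne0$, which is multiplicative. Write $B=UV$, where $U$ has full column rank and $V$ has full row rank. Put $w_j=\|A_j-B_j\|_g+\varepsilon$ with $\varepsilon>0$. Among square submatrices $V_S$, maximize $g(\det V_S)/\prod_{i\in S}w_i$.

By Cramer's rule, $B_j=\sum_{i\in S}x_iB_i$ with $g(x_i)w_i\le w_j$. So column $j$ has a fit of cost at most $(k+1)\,\mathrm{ati}_{g,k+1}\,w_j$. Sum over $j$, and let $\varepsilon\to0$ and $\|A-B\|_g\to\mathrm{OPT}$ along a sequence on which $S$ is constant.

For the second assertion, put $\Phi(t)=\sup_{x>0}g(tx)/g(x)$ for $t>0$. This function is finite, positive, nondecreasing and submultiplicative, and $\Phi(1)=1$. By Fekete's lemma,
$$p=\lim_{t\to\infty}\frac{\log\Phi(t)}{\log t}=\inf_{t>1}\frac{\log\Phi(t)}{\log t}\ge0 .$$
Thus $\Phi(t)\ge t^p$ for $t\ge1$. The same holds for $t<1$, by letting $j\to\infty$ in $\Phi(t)^j\Phi(t^{-j})\ge1$.

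So $\Psi(t)=\Phi(t)/t^p$ is submultiplicative and at least $1$. If it were bounded, then $1/\Phi(1/t)\le g(t)\le\Phi(t)$ would give $g(t)=\Theta(t^p)$. Hence $\Psi$ is unbounded.

Put $L=2s$ and fix $\gamma>1$. Choose $v_1,\dots,v_L>0$ with $\Psi(v_l)\ge\gamma^L\Psi(v_{l-1})$ for $l\ge2$. Then $\Psi(v_l/v_i)\ge\gamma^L$ for $i<l$. This property is preserved when we scale all $v_l$ by a common factor to make them at least $2$. For any $\lambda>0$, the numbers $w_l=\lambda\gamma^lv_l^p$ satisfy
$$w_i\,\Phi(v_l/v_i)=\gamma^{i-l}\,\Psi(v_l/v_i)\,w_l\ge\gamma w_l\qquad(i\ne l).$$

For $i\ne l$, pick $x_{il}>0$ with $g(x_{il}v_l/v_i)\ge\frac12\Phi(v_l/v_i)g(x_{il})$. Take $\lambda$ so large that $w_i\ge g(x_{il})$ for all these pairs. Let $\delta_i$ contain $\lceil w_i/g(x_{il})\rceil$ copies of $x_{il}$ for each $l\ne i$. Then
$$c_l\le2Lw_l,\qquad\|(v_l/v_i)\delta_i\|_g\ge\gamma w_l/2 .$$
Hence (5) holds with $K=\gamma/(4L\Phi(5^L))$, which is arbitrarily large for large $\gamma$. Apply Lemma D.1 with $k=1$ and $u$ a sufficiently long vector of ones, and pad the matrix to a square. ∎

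**Remark D.3.** The proof of the first assertion uses only the approximate triangle inequality, multiplicativity, and the fact that $g$ vanishes exactly at $0$. With the axiom of choice, the $2$-adic absolute value extends to an absolute value $g$ on $\mathbb R$. For this loss, $k$ columns give ratio $k+1$. Yet $g(2^{-j})=2^j$, so $g$ is not approximately monotone. Theorem 1.4 therefore cannot hold for completely arbitrary functions.
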